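\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.78,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\HB}{\overline{\mathbb H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\de}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\begin{document}

\title{\bf Extremals for Sharp Sobolev Trace Inequalities\\ in Every Codimension}
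\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremals of the Sobolev trace inequality on a hyperplane are explicit and can be classified by optimal transport. We treat traces on subspaces of $\R^n$ of any codimension $k\geq2$, in the full range $k<p<n$, where no formula is available. We prove that the extremal is unique up to translations, dilations and constant factors, and that the deficit controls the gradient distance to the extremals with the optimal power $p$. More generally, for every $p>1$ we prove uniqueness and nondegeneracy of the extremal of the trace inequality on a half-space with weight $y^\alpha$, $0<\alpha<p-1$. The proof combines a nodal theorem for the linearized operator with a continuation in $p$.

\medskip
\noindent{\bf Key words:} Sharp trace inequalities, higher codimension, $p$-Laplacian, uniqueness, nondegeneracy, stability.

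\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46E35; Secondary 35J92, 35A02.
\end{abstract}

\section{Introduction}

Write $\R^n=\R^d\times\R^k$ with $d\geq1$, and let $\max\{1,k\}<p<n$. Let $\Omega=\R^d\times\Sigma$, where $\Sigma$ is $\R^k$ or an open convex cone in $\R^k$. Sobolev's trace inequality on the subspace $\R^d\times\{0\}$ is
\begin{equation}\label{eq:codim}
 S_\Omega\Big(\int_{\R^d}|F(x,0)|^q\de x\Big)^{p/q}\leq\int_\Omega|\nabla F|^p\de x\de z,\qquad q=\frac{dp}{n-p}.
\end{equation}
It holds in the completion $\dot W^{1,p}(\Omega)$ of $C_c^\infty(\overline\Omega)$, and $S_\Omega$ denotes the sharp constant.

For $k=0$ the extremals were found by Aubin~\cite{Aubin} and Talenti~\cite{Talenti}. For $k=1$ they were found by Escobar~\cite{Escobar} and Beckner~\cite{Beckner} when $p=2$. For $k=1$ and general $p$, Nazaret~\cite{Nazaret} obtained the sharp constant, and Maggi and Neumayer~\cite{MN} the equality cases. Sharp gradient stability is due to Bianchi and Egnell~\cite{BE} and Figalli and Zhang~\cite{FZ} for $k=0$; for $k=1$, see Ma, Zhang and Zhou~\cite{MZZ}.

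The transport method has been carried further in codimension one. Zugmeyer~\cite{Zug} proved sharp trace Gagliardo--Nirenberg--Sobolev inequalities on the boundaries of convex cones. Zhou, Zhang and Zou~\cite{ZZZ}, whose paper is our starting point, showed that their extremals are powers of a translated norm. Do \'O and Silva~\cite{dOS} classified the extremals for a class of weights that are constant in a direction transversal to the boundary, and pointed out that the method loses sharpness without this condition. All these proofs rely on an explicit extremal.

For $k\geq2$ one necessarily has $p>2$. There is thus no conformally invariant case, in contrast with the higher order $L^2$ trace inequalities of Einav and Loss~\cite{EL}. Moreover, polar coordinates in $z$ produce the weight $|z|^{k-1}$, which varies precisely in the transversal direction. To our knowledge, uniqueness of extremals was not known for any $k\geq2$. We prove it for all admissible parameters.

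\begin{theorem}\label{thm:codim}
Let $2\leq k<p<n$. There is a positive function $U$ on $\R^d\times[0,\infty)$, depending only on $d,k,p$, such that equality holds in~\eqref{eq:codim} if and only if
\begin{equation}\label{eq:family}
 F(x,z)=A\,U\big(\lambda(x-x_0),\lambda|z|\big),\qquad A\in\R,\quad\lambda>0,\quad x_0\in\R^d.
\end{equation}
Let $\cM_\Omega$ be the set of these functions. There is $c=c(d,k,p)>0$ such that, for all $F\in\dot W^{1,p}(\Omega)$,
\begin{equation}\label{eq:stab-codim}
 \|\nabla F\|_{L^p(\Omega)}^p-S_\Omega\|F(\cdot,0)\|_{L^q(\R^d)}^p\geq c\inf_{V\in\cM_\Omega}\|\nabla(F-V)\|_{L^p(\Omega)}^p.
\end{equation}
Under the normalization $\|\nabla F\|_{L^p}=1$, the power $p$ of the distance cannot be lowered.
\end{theorem}

We deduce this from a weighted theorem. Let $\HH=\R^d\times(0,\infty)$, with points $X=(x,y)$. From now on $n$ need not be an integer, and
\begin{equation}\label{eq:range}
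 0<\alpha<p-1,\qquad p<n:=d+1+\alpha,\qquad q=\frac{dp}{n-p}>p.
\end{equation}
Set
\begin{equation*}
 E(u)=\int_\HH|\nabla u|^py^\alpha\de X,\qquad J(u)=\int_{\R^d}|u(x,0)|^q\de x,
\end{equation*}
and let $\cD$ be the completion of $C_c^\infty(\HB)$ in the norm $E^{1/p}$. The weighted trace inequality~\cite{Mazya} is
\begin{equation}\label{eq:sharp}
 S\,J(u)^{p/q}\leq E(u),\qquad u\in\cD,
\end{equation}
with sharp constant $S$. A suitable multiple of a positive extremal solves
\begin{equation}\label{eq:EL}
 \diver(y^\alpha|\nabla u|^{p-2}\nabla u)=0\ \text{ in }\HH,\qquad -y^\alpha|\nabla u|^{p-2}u_y=u^{q-1}\ \text{ on }\partial\HH.
\end{equation}
For $p=2$ this is the Caffarelli--Silvestre extension~\cite{CS} of the critical fractional equation. Define
\begin{equation*}
 \sigma=\frac\alpha{p-1},\qquad\vartheta=1-\sigma,\qquad\beta=\frac{n-p}p,\qquad\gamma=\frac{n-p}{p-1},\qquad\jp X=1+|X|.
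\end{equation*}
The dilations $u_\lambda(X)=\lambda^\beta u(\lambda X)$ preserve $E$, $J$ and~\eqref{eq:EL}.

\begin{theorem}\label{thm:weighted}
Assume~\eqref{eq:range}. There is a positive solution $U\in\cD$ of~\eqref{eq:EL} with the following properties.
\begin{enumerate}
\item[(i)] The set $\cM$ of functions attaining equality in~\eqref{eq:sharp} consists exactly of the functions $A\,U_\lambda(x-x_0,y)$, where $A\in\R$, $\lambda>0$ and $x_0\in\R^d$.
\item[(ii)] $U$ is real analytic in $\HH$, is a strictly decreasing function of $|x|$, and is comparable to $\jp X^{-\gamma}$. As $y\to0$, $U(x,0)-U(x,y)\sim\vartheta^{-1}U(x,0)^{\frac{q-1}{p-1}}y^\vartheta$.
\item[(iii)] The kernel of the linearization of~\eqref{eq:EL} at $U$, in its energy space, is spanned by $\partial_{x_1}U,\dots,\partial_{x_d}U$ and $X\cdot\nabla U+\beta U$.
\item[(iv)] If $p\geq2$, there is $c>0$ such that $E(u)-SJ(u)^{p/q}\geq c\inf_{v\in\cM}E(u-v)$ for all $u\in\cD$. The power of the distance is optimal.
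\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:codim} we have $\alpha=k-1$, so the extremal has a cusp of order $|z|^{(p-k)/(p-1)}$ along the subspace. In particular it is not a power of a translated norm. We do not obtain a formula for $U$ or $S$. Among positive solutions of~\eqref{eq:EL}, we classify only those that decrease in $|x|$ and have Morse index one.
\end{remark}

The scheme of proof, nondegeneracy by counting nodal domains followed by continuation to a known case, is that of Frank and Lenzmann~\cite{FL} and Frank, Lenzmann and Silvestre~\cite{FLS} for the fractional Laplacian. In that setting, simplicity of the second radial eigenvalue comes from a monotonicity formula~\cite{FLS,MusN} or from rearranging the eigenfunction~\cite{FW}. Both arguments use the translation invariance of the linear operator, which is lost for $p\neq2$. We show instead that a nonzero radial element $\phi$ of the kernel cannot satisfy $\int u^{q-2}\phi\de x=0$. Otherwise $\phi$ would change sign twice on the boundary, so one of its two nodal domains would be bounded. Then $\phi$ would have one sign near infinity, which is incompatible with zero total flux. (The integral of an eigenfunction is also related to its sign changes in~\cite{FW}.) The continuation keeps $\sigma$ fixed and moves $p$ to $2$. Along this path the linearized operator always has the weight $y^\sigma$ at the boundary.

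Section~\ref{sec:prelim} establishes the gradient bounds and the compactness needed to linearize. Section~\ref{sec:proof} contains the nodal argument, the continuation and the stability estimate.

\section{Preliminary results}\label{sec:prelim}

Fix $d$ and $\sigma\in(0,1)$. With $\alpha=\sigma(p-1)$, condition~\eqref{eq:range} reads $0<\vartheta(p-1)<d$. It holds at $p=2$. We let $p$ vary in a compact interval $I$ of such exponents that contains $2$ and the given exponent. Constants are uniform for $p\in I$. In a sequence, the $j$th term may have its own exponent $p_j\to p$. We shall use
\begin{equation*}
 \beta q=d,\qquad(\gamma+\vartheta)(p-1)=d,\qquad\gamma(q-1)=d+\vartheta.
\end{equation*}
Integrals with $\de x$ are integrals of traces over $\R^d$. We write $B_r^+(x)=B_r((x,0))\cap\HH$, $e=(0,1)$ and $\ba(\xi)=|\xi|^{p-2}\xi$.

A function $w$ of locally finite energy \emph{has flux $f$} if
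\begin{equation*}
 \int_\HH\ba(\nabla w)\cdot\nabla\varphi\,y^\alpha\de X=\int f\varphi\de x\qquad\text{for all }\varphi\in C_c^\infty(\HB).
\end{equation*}
We use the same term locally. A function in $\cD$ is determined by its flux. After even reflection this is an equation with the $A_p$ weight $|y|^\alpha$, and the following estimates are standard~\cite{HKM,KM,Mik}. If $w\in\cD$ has flux $f\geq0$, the Wolff potential estimate gives
\begin{equation}\label{eq:wolff}
 w(X)\simeq\int_0^\infty\Big(r^{p-n}\int_{B_r(X)\cap\partial\HH}f\de x\Big)^{\frac1{p-1}}\frac{\de r}r.
\end{equation}
If $w$ has bounded flux $f\geq0$ in $B_r^+=B_r^+(x)$, then for some $\kappa>0$ and all $\delta\in(0,1)$,
\begin{gather}
 \osc_{B^+_{\delta r}}w\leq C\delta^\kappa\Big(\osc_{B_r^+}w+\|f\|_\infty^{\frac1{p-1}}r^\vartheta\Big),\label{eq:holder}\\
 \int_{B^+_{r/2}}|\nabla w|^py^\alpha\de X\leq Cr^{n-p}\Big(\osc_{B_r^+}w\Big)^p.\label{eq:cacc}
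\end{gather}
In $\HH$ we have interior $C^{1,\kappa}$ estimates~\cite{Tol}, in particular $y|\nabla w(X)|\leq C\osc_{B_{y/2}(X)}w$, and $w$ is real analytic where $\nabla w\neq0$.

Consequently, a locally bounded sequence whose fluxes are nonnegative and converge locally uniformly has a subsequence converging in $C_{\rm loc}(\HB)\cap C^1_{\rm loc}(\HH)$. The limit has the limiting flux, since~\eqref{eq:cacc} makes $y^\alpha\ba(\nabla w_j)$ equi-integrable.

We call $w\geq0$ \emph{symmetric} if each $w(\cdot,y)$ is a nonincreasing function of $|x|$. Symmetric decreasing rearrangement in $x$, and polarization with respect to half-spaces of $\R^d$, commute with the trace and do not increase $E$; see~\cite{BS}. The first lemma is a form of concentration-compactness~\cite{Lions}.

\begin{lemma}\label{lem:cc}
Fix $p$. If $w_j\rightharpoonup w$ in $\cD$, then along a subsequence
\begin{equation}\label{eq:split}
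 J(w_j)=J(w)+J(w_j-w)+o(1),\qquad E(w_j)\geq E(w)+SJ(w_j-w)^{p/q}+o(1).
\end{equation}
If $J(w_j)=1$ and $E(w_j)\to S$, then, after translations and dilations, a subsequence converges in $\cD$. In particular extremals exist.
\end{lemma}

\begin{proof}
We may assume that $w_j\to w$ almost everywhere in $\HH$ and on $\partial\HH$. The first relation is the Brezis--Lieb lemma. Fix a positive $v\in\cD$, and let $A_j=\{|w_j-w|>v\}$ and $z_j=(|w_j-w|-v)_+$. Since $\mathbf1_{A_j}\to0$ almost everywhere, we have $\mathbf1_{A_j^c}\nabla w_j\rightharpoonup\nabla w$ and $E(z_j)\leq\int_{A_j}|\nabla w_j|^py^\alpha+o(1)$. Dominated convergence gives $J(z_j)=J(w_j-w)+o(1)$. The second relation follows.

Now let $J(w)=1$ and $E(w)\leq2S$, and put $v_m=\min\{(|w|-2^m)_+,2^m\}$ for $m\in\mathbb Z$. Then
\begin{equation*}
 c\leq\sum_mJ(v_m)\leq S^{-1}\sup_mJ(v_m)^{1-p/q}\sum_mE(v_m),\qquad\sum_mE(v_m)=E(w).
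\end{equation*}
After a dilation, therefore, $J(v_0)\geq c$. The Sobolev inequality in $L^{np/(n-p)}(y^\alpha\de X)$ bounds the weighted measure of $\{|w|>1\}$, so $\int v_0^py^\alpha\leq C$. Summing the local trace inequality over unit cubes in the same way, we find a unit cube of $\R^d$ on which $\int v_0^q\de x\geq c$. As $v_0\leq1$, a minimizing sequence has a nonzero weak limit after translations and dilations. By~\eqref{eq:split} and $p<q$, the limit has $J=1$ and $E=S$. Uniform convexity gives strong convergence.
\end{proof}

The next two lemmas show that, because $\vartheta<1$, the flux determines the gradient near the boundary.

\begin{lemma}\label{lem:liouville}
Let $v$ have constant flux $f_0\geq0$ in $\HH$, and suppose that $\osc_{B_r^+(x)}v\leq Kr^\vartheta$ for all $x\in\R^d$ and $r\geq1$. Then $v=v(0)-f_0^{1/(p-1)}y^\vartheta/\vartheta$.
\end{lemma}

\begin{proof}
Fix $h\in\R^d$ and $t>0$, and put $v^h=v(x+h,y)$ and $z=v^h-v$. Since $|\nabla v|\leq Cy^{-\sigma}$ for $y\geq1$, there is $T$ such that $z\leq t$ for $y\geq T$. Divide $\R^d\times(0,T)$ into columns over unit cubes. By~\eqref{eq:holder} and~\eqref{eq:cacc}, $z$ is bounded and uniformly continuous, and the energy of $v$ in a column is uniformly bounded. Let $N(s,R)$ be the number of columns in $\{|x|<R\}$ on which $\sup z>s$.

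Let $t\leq s<s'$, let $R$ be large, and let $\chi(x)$ be a cutoff between the radii $R$ and $2R$. Testing the difference of the two equations with $(z-s)_+\chi$ gives
\begin{equation*}
 \int_{\{|x|<R\}}(|\nabla v^h|+|\nabla v|)^{p-2}|\nabla(z-s)_+|^2y^\alpha\de X\leq CR^{-1}N(s,3R).
\end{equation*}
On a column where $\sup z>s'$, uniform continuity and the vanishing of $(z-s)_+$ at $y=T$ give $\int|\nabla(z-s)_+|^py^\alpha\geq c$. Such a column contributes a fixed amount to the left side; for $p<2$ this uses H\"older's inequality and the energy bound. Hence $N(s',R)\leq CR^{-1}N(s,3R)$.

After $d+1$ iterations we get $N(2t,R)\leq C/R$. Since $N$ is nondecreasing in $R$, it follows that $z\leq2t$. As $t$ and $h$ are arbitrary, $v$ depends only on $y$. The equation then gives the formula.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $w$ have flux $f$ in $B_2^+(0)$, with $|w|\leq K$ and $0\leq f\leq K$. Then $y^\sigma|\nabla w|\leq C(K)$ in $B_1^+(0)$. If $f$ is continuous, then
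\begin{equation}\label{eq:cusp}
 y^\sigma\nabla w(x,y)\to-f(x)^{\frac1{p-1}}e\qquad\text{as }y\to0,
\end{equation}
uniformly for $|x|\leq1$, at a rate depending only on $K$ and the modulus of continuity of $f$.
\end{lemma}

\begin{proof}
We use a blow-up argument in the manner of Simon~\cite{Simon}. Put $\ell(x)=2-|x|$ and $\Theta(x,r)=(\ell(x)/r)^\vartheta\osc_{B_r^+(x)}w$ for $0<r\leq\ell(x)$. We claim that $\Theta\leq C(K)$.

Otherwise there are $w_j$ and $\delta_j>0$ for which the finite numbers $\Theta_j=\sup\{\Theta(x,r):r\geq\delta_j\ell(x)\}$ tend to infinity. Choose $(x_j,r_j)$ in this range with $\Theta(x_j,r_j)\geq\Theta_j/2$. Then $r_j/\ell(x_j)\to0$. Let
\begin{equation*}
 v_j(X)=\frac{w_j((x_j,0)+r_jX)-w_j(x_j,0)}{\osc_{B^+_{r_j}(x_j)}w_j}.
\end{equation*}
For fixed $x$ and $r\geq2$, we have $\osc_{B_r^+(x)}v_j\leq3r^\vartheta$ when $j$ is large. The flux of $v_j$ is at most $C\Theta_j^{1-p_j}$. A limit of $v_j$ thus has zero flux and oscillation one on $B_1^+(0)$, contradicting Lemma~\ref{lem:liouville}. The claim and the interior estimate give the gradient bound.

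For~\eqref{eq:cusp}, take any $w_j$ with equicontinuous fluxes $f_j$, and any $|x_j|\leq1$ and $y_j\to0$. Along a subsequence $f_j(x_j)\to f_0$. By the claim and Lemma~\ref{lem:liouville}, the functions $y_j^{-\vartheta}[w_j((x_j,0)+y_jX)-w_j(x_j,0)]$ converge in $C^1_{\rm loc}(\HH)$ to $-f_0^{1/(p-1)}y^\vartheta/\vartheta$. Evaluate their gradients at $e$.
\end{proof}

We call $w\in\cD$ \emph{admissible} if it is symmetric and has a continuous flux $f\simeq\jp x^{-d-\vartheta}$. A family is \emph{uniformly admissible} if the constants in this comparison are uniform and the fluxes are locally equicontinuous.

\begin{lemma}\label{lem:gradient}
Let $w$ be admissible. Then $y^\sigma\nabla w$ is continuous on $\HB$ and vanishes nowhere. Moreover, with uniform constants on uniformly admissible families,
\begin{gather}
 w\simeq\jp X^{-\gamma},\qquad y^\alpha|\nabla w|^{p-1}\leq C\jp X^{-d},\label{eq:upper}\\
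 |\nabla w|\geq c|x|^{-\gamma-1}\qquad\text{if }|x|\geq1,\ |x|/4\leq y\leq|x|,\label{eq:lower1}\\
 y^\alpha|\nabla w|^{p-1}\geq c|x|^{-d-\vartheta}\qquad\text{if }|x|\geq1,\ 0<y\leq|x|.\label{eq:lower2}
\end{gather}
\end{lemma}

\begin{proof}
The first part of~\eqref{eq:upper} follows from~\eqref{eq:wolff}. The second follows from Lemma~\ref{lem:boundary}, rescaled to half-balls of radius $\jp x/4$, and from the interior estimate. Continuity of $y^\sigma\nabla w$ and its nonvanishing on $\partial\HH$ follow from~\eqref{eq:cusp}.

We next show that $z=w_y\leq0$. On $\{z>0\}$ the function $w$ is smooth, and differentiation gives
\begin{equation*}
 \diver\big(y^\alpha D\ba(\nabla w)\nabla z\big)=\alpha y^{\alpha-2}|\nabla w|^{p-2}z\geq0.
\end{equation*}
By~\eqref{eq:cusp}, $z<0$ near $\partial\HH$. We may therefore test with $(z-\delta)_+\chi^2$, where $\delta>0$ and $\chi$ is a cutoff at radius $R$. This gives $\int\chi^2|\nabla w|^{p-2}|\nabla(z-\delta)_+|^2y^\alpha\leq CR^{-2}E(w)$. Letting $R\to\infty$, we find $z\leq\delta$.

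Now regard $w$ as a function of $(\rho,y)$, $\rho=|x|$, in the open quadrant. There $w\in W^{2,2}_{\rm loc}$, and
\begin{equation*}
 a_{ij}w_{ij}=-\frac{d-1}\rho w_\rho-\frac\alpha yw_y,\qquad a_{ij}=\delta_{ij}+(p-2)\frac{w_iw_j}{|\nabla w|^2},
\end{equation*}
with $a_{ij}=\delta_{ij}$ at critical points. Indeed, on a disc, the approximations obtained by replacing $|\nabla w|^2$ with $\varepsilon+|\nabla w|^2$ solve equations of this form, and in two variables the $W^{2,2}$ estimate needs only uniform ellipticity.

Rotate the coordinates so that the first axis is the diagonal. Since $w_\rho,w_y\leq0$, the function $g=-w_1$ is comparable to $|\nabla w|$. Dividing the equation by $a_{22}$ and differentiating, as in~\cite[Chapter 12]{GT}, we obtain in the weak sense
\begin{equation*}
 \partial_1\Big(\frac{a_{11}}{a_{22}}g_1+\frac{2a_{12}}{a_{22}}g_2+bg\Big)+\partial_2g_2=0,\qquad|b|\leq\frac C{\min\{\rho,y\}}.
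\end{equation*}
Harnack's inequality~\cite[Theorem 8.20]{GT} gives
\begin{equation}\label{eq:harnack}
 \sup_B|\nabla w|\leq C\inf_B|\nabla w|
\end{equation}
for every disc $B$ with center $(\rho,y)$ and radius $\min\{\rho,y\}/8$. In particular $Y=-X\cdot\nabla w>0$ for $x\neq0$, $y>0$.

On the axis we use the dilation argument of Lewis~\cite{Lewis}. There are arbitrarily small $y_1$ and arbitrarily large $y_2$ with $w_y(0,y_i)<0$. On the boundary of the cylinder $\{|x|<1,\ y_1<y<y_2\}$ we then have $Y\geq2\varepsilon>0$. Hence $w(\lambda X)+\varepsilon(\lambda-1)\leq w(X)$ there for $\lambda>1$ close to $1$. By comparison the same holds inside, so $Y\geq\varepsilon$ in the cylinder.

By~\eqref{eq:upper}, $w(R,R)-w(LR,LR)\geq cR^{-\gamma}$ for $R\geq1$ and a fixed large $L$. With~\eqref{eq:harnack} this proves~\eqref{eq:lower1}, and also~\eqref{eq:lower2} for $y\geq|x|/4$.

Finally let $\rho_0\geq1$ and $r\leq\rho_0/4$. Put
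\begin{equation*}
 G=|\nabla w(\rho_0,r)|,\qquad P=\rho_0^{-\frac{d+\vartheta}{p-1}}r^\vartheta,\qquad\omega(s)=\osc_{\{|\rho-\rho_0|<s,\ 0<y<s\}}w.
\end{equation*}
By~\eqref{eq:harnack}, $|\nabla w|\leq C(r/y)^mG$ in the box with $s=2r$, for a fixed $m$. Let $r\leq s<t\leq2r$. Use this bound for $y\geq\delta(t-s)$, and~\eqref{eq:holder} on half-balls of radius $t-s$ for smaller $y$. We get
\begin{equation*}
 \omega(s)\leq C\delta^\kappa\big(\omega(t)+P\big)+C_\delta\Big(\frac r{t-s}\Big)^mrG.
\end{equation*}
For small $\delta$, the iteration lemma~\cite[Lemma 6.1]{Giusti} yields $\omega(r)\leq C\delta^\kappa P+C_\delta rG$. On the other hand, testing the equation with a cutoff in a half-ball of radius $r/2$ and using~\eqref{eq:cacc} gives $P\leq C\omega(r)$. Fixing $\delta$ small, we conclude that $rG\geq cP$. This is~\eqref{eq:lower2}.
\end{proof}

By Lemmas~\ref{lem:boundary} and~\ref{lem:gradient}, a uniformly admissible sequence has a subsequence converging uniformly to an admissible $w$. Along it, $y^\sigma\nabla w_j\to y^\sigma\nabla w$ locally uniformly on $\HB$. The values of $E$ and $J$ converge as well, by~\eqref{eq:upper} and its consequence
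\begin{equation}\label{eq:dominate}
 |\nabla w|^py^\alpha=y^{-\sigma}|y^\sigma\nabla w|^p\leq Cy^{-\sigma}\jp X^{-d-\vartheta-\gamma}.
\end{equation}
The following criterion gives admissibility.

\begin{lemma}\label{lem:criterion}
Fix $K\geq1$ and a continuous, radially nonincreasing $h\simeq\jp x^{-d-\vartheta}$. There is $\varepsilon_0>0$ such that, for each $R>1$, the symmetric functions $w\in\cD$ with the following properties form a uniformly admissible family:
\begin{enumerate}
\item[(a)] $w$ has flux $f=\mu w^{q-1}+\tau h$ with $\mu,\tau\geq0$, and both $\mu+\tau$ and $E(w)$ lie in $[K^{-1},K]$;
\item[(b)] $|x|^\beta w(x,0)\leq\varepsilon_0$ for $|x|\notin[R^{-1},R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v(\rho)=\rho^\beta w(\rho,0)$ and $m(r)^{p-1}=r^{-\beta}\int_{|x|<r}f\de x$. By monotonicity,
\begin{equation}\label{eq:annulus}
 v(\rho)^q\leq C\int_{\rho/2<|x|<\rho}w^q\de x,
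\end{equation}
so $v\leq C$. Since $f$ is radially nonincreasing,~\eqref{eq:wolff} and (a) give
\begin{equation}\label{eq:system}
 v(\rho)\leq C\int_\rho^\infty\Big(\frac\rho r\Big)^\beta m(r)\frac{\de r}r,\qquad
 m(r)^{p-1}\leq C\int_0^r\Big(\frac sr\Big)^\beta v(s)^{q-1}\frac{\de s}s+C\min\{r^{d-\beta},r^{-\beta}\}.
\end{equation}
Let $\delta=\beta/p$ and $V_L=\sup_\rho v(\rho)\min\{\max\{\rho,\rho^{-1}\}^\delta,L\}$. By (b) and~\eqref{eq:system}, $V_L^{p-1}\leq C\varepsilon_0^{q-p}V_L^{p-1}+C_R$. Choose $\varepsilon_0$ small and let $L\to\infty$. Then $v\leq C\min\{\rho,\rho^{-1}\}^\delta$.

Each substitution of such a bound in~\eqref{eq:system} multiplies the exponents by any fixed factor below $(q-1)/(p-1)$, until they reach $\beta$ at zero and $\beta/(p-1)$ at infinity. After finitely many steps we have $w(x,0)\leq C\jp x^{-\gamma}$, and so $f\leq C\jp x^{-d-\vartheta}$.

Since $\int fw\de x=E(w)\geq K^{-1}$, the flux has a definite mass in a fixed ball. Then~\eqref{eq:wolff} gives $w\geq c\jp X^{-\gamma}$, hence the lower bound on $f$. Equicontinuity follows from~\eqref{eq:holder}.
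\end{proof}

By~\eqref{eq:annulus}, every nonzero symmetric solution of~\eqref{eq:EL} in $\cD$ is admissible.

We can now linearize. Let $w$ be admissible, and let $\tilde w$ be a translate, by a vector of length at most one, of an admissible function with the same exponent. Put $G=|\nabla w|+|\nabla\tilde w|$ and
\begin{equation*}
 \cB_{w,\tilde w}(\phi,\psi)=\int_\HH\Big(\int_0^1D\ba\big(s\nabla w+(1-s)\nabla\tilde w\big)\de s\Big)\nabla\phi\cdot\nabla\psi\,y^\alpha\de X.
\end{equation*}
For all bilinear forms we write $\cB(\phi)=\cB(\phi,\phi)$. The coefficient matrix, including the weight, is comparable to $G^{p-2}y^\alpha$ times the identity. On bounded sets, $G^{p-2}y^\alpha=(y^\sigma G)^{p-2}y^\sigma\simeq y^\sigma$.

For $\phi\in C_c^\infty(\HB)$, test the two equations with $\phi^2/w$ and $\phi^2/\tilde w$. The fluxes are positive and $w\simeq\tilde w$, so the Cauchy--Schwarz inequality gives
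\begin{equation}\label{eq:hardy}
 \int_\HH G^pw^{-2}\phi^2y^\alpha\de X\leq C\cB_{w,\tilde w}(\phi).
\end{equation}
Let $\cH_{w,\tilde w}$ be the set of $\phi\in H^1_{\rm loc}(\HB,y^\sigma)$ for which both sides are finite. Cutoffs of the form $\chi(w/t)$, $t\to0$, show that $C_c^\infty(\HB)$ is dense in it. Thus~\eqref{eq:hardy} holds on $\cH_{w,\tilde w}$, which is a Hilbert space containing $w$ and $\tilde w$.

When $w=\tilde w=u$ we write $\cB_u$ and $\cH_u$. This is the energy space in Theorem~\ref{thm:weighted}(iii). Since $D\ba(\xi)\xi=(p-1)\ba(\xi)$, the same computation then gives
\begin{equation}\label{eq:hardy4}
 (p-1)\int_\HH|\nabla u|^pu^{-2}\phi^2y^\alpha\de X\leq4\cB_u(\phi).
\end{equation}
For an admissible solution $u$ of~\eqref{eq:EL}, define
\begin{equation*}
 Q_u(\phi,\psi)=\cB_u(\phi,\psi)-(q-1)\int u^{q-2}\phi\psi\de x,\qquad\cK_u=\{\phi\in\cH_u:Q_u(\phi,\cdot)=0\}.
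\end{equation*}
The next lemma shows in particular that the boundary term is compact on $\cH_u$.

\begin{lemma}\label{lem:linear}
Let $w_j$ and $\tilde w_j$ be uniformly admissible with exponent $p_j$, and let both converge uniformly to a solution $u$ of~\eqref{eq:EL}. We also allow $\tilde w_j$ to be translated by vectors tending to zero. Write $\cB_j=\cB_{w_j,\tilde w_j}$, and let $\phi_j\in\cH_{w_j,\tilde w_j}$ satisfy $\cB_j(\phi_j)\leq1$. Then a subsequence converges weakly in $H^1_{\rm loc}(\HB,y^\sigma)$ to some $\phi\in\cH_u$ with $\cB_u(\phi)\leq1$, and
\begin{equation}\label{eq:strong}
 w_j^{q_j/2-1}\phi_j\to u^{q/2-1}\phi\qquad\text{in }L^2(\R^d).
\end{equation}
If $w_j\neq\tilde w_j$ both solve~\eqref{eq:EL} and $\phi_j=(w_j-\tilde w_j)/\cB_j(w_j-\tilde w_j)^{1/2}$, then $\phi\in\cK_u\setminus\{0\}$.
\end{lemma}

\begin{proof}
The coefficients of $\cB_j$, divided by $y^\sigma$, converge locally uniformly on $\HB$ to $D\ba(y^\sigma\nabla u)$. With~\eqref{eq:hardy}, this gives the weak convergence, the properties of $\phi$, and convergence of the traces in $L^2_{\rm loc}(\R^d)$.

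To control the tails we drop the index $j$. For $\rho=|x|\geq1$,
\begin{equation*}
 \phi(x,0)^2\leq\frac C\rho\int_{\rho/2}^\rho\phi^2\de y+C\rho^\vartheta\int_0^\rho\phi_y^2\,y^\sigma\de y,\qquad w(x,0)^{q-2}\simeq\rho^{\gamma-d-\vartheta}.
\end{equation*}
By~\eqref{eq:lower1}, $G^pw^{-2}y^\alpha\geq c\rho^{\gamma-d-1}$ for $\rho/2\leq y\leq\rho$. Put $\nu=\vartheta/\max\{1,p-1\}$. By~\eqref{eq:lower2} if $p\geq2$, and by~\eqref{eq:upper} if $p\leq2$, we have $G^{p-2}y^\alpha\geq c\rho^{\gamma-d+\nu}y^\sigma$ for $y\leq\rho$. Hence~\eqref{eq:hardy} gives
\begin{equation}\label{eq:tail}
 \int_{|x|>R}w^{q-2}\phi^2\de x\leq CR^{-\nu}\cB_{w,\tilde w}(\phi),\qquad R\geq1.
\end{equation}
This proves~\eqref{eq:strong}.

For the last assertion, let $V_j=(w_j^{q_j-1}-\tilde w_j^{q_j-1})/(w_j-\tilde w_j)$, extended by continuity. The ratio $V_j/w_j^{q_j-2}$ is bounded and tends to $q-1$ pointwise. Subtracting the equations gives $\cB_j(\phi_j,\psi)=\int V_j\phi_j\psi\de x$. Compactly supported $\psi$ give $\phi\in\cK_u$, and $\psi=\phi_j$ gives $(q-1)\int u^{q-2}\phi^2\de x=1$.
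\end{proof}

Apply the last assertion to $u$ and its dilates or translates. The difference quotients converge locally in $\HH$ to the nonzero functions
\begin{equation*}
 Z=X\cdot\nabla u+\beta u,\qquad\partial_{x_1}u,\ \dots,\ \partial_{x_d}u.
\end{equation*}
Each limit $\phi$ is therefore a nonzero multiple of the corresponding function. It follows that these functions belong to $\cK_u$, and that the difference quotients also converge to them in $L^2(\R^d,u^{q-2}\de x)$.

\section{Proof of the main theorems}\label{sec:proof}

For an admissible solution $u$ of~\eqref{eq:EL} and $\phi\in\cH_u$, the equation reads
\begin{equation}\label{eq:Bu}
 \cB_u(u,\phi)=(p-1)\int u^{q-1}\phi\de x.
\end{equation}
Hence $Q_u(u,\phi)=(p-q)\int u^{q-1}\phi\de x$, and every $\phi\in\cK_u$ satisfies $\int u^{q-1}\phi\de x=0$. We call $u$ a \emph{ground state} if
\begin{equation}\label{eq:index}
 Q_u(\phi)+\frac{q-p}{J(u)}\Big(\int u^{q-1}\phi\de x\Big)^2\geq0
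\end{equation}
for all $\phi\in C_c^\infty(\HB)$, and hence on $\cH_u$. By Lemma~\ref{lem:gradient}, $E(u+t\phi)$ is twice differentiable at $t=0$ for such $\phi$, and~\eqref{eq:index} says that the second variation of $E/J^{p/q}$ is nonnegative. So a symmetric solution that locally minimizes this quotient is a ground state.

A null vector of a nonnegative form lies in its kernel. For a ground state this gives
\begin{equation}\label{eq:null}
 \int u^{q-1}\phi\de x=0\ \text{ and }\ Q_u(\phi)\leq0\quad\Longrightarrow\quad\phi\in\cK_u.
\end{equation}

\begin{proposition}\label{prop:nondeg}
If $u$ is a ground state, then $\cK_u=\operatorname{span}\{Z,\partial_{x_1}u,\dots,\partial_{x_d}u\}$, and $u$ is strictly decreasing in $|x|$.
\end{proposition}

\begin{proof}
Let $0\neq\phi\in\cK_u$. Since $\nabla u\neq0$, $\phi$ is real analytic in $\HH$. It solves an equation with the $A_2$ weight $y^\sigma$ and a locally bounded, positive boundary potential. By the De Giorgi--Moser theory for such weights~\cite{FKS}, it is continuous on $\HB$. By the weak Harnack inequality, it is positive on any relatively open set where it is nonnegative. Its trace is not zero, since otherwise $\cB_u(\phi)=0$. The trace changes sign because $\int u^{q-1}\phi\de x=0$.

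We claim that $\{\phi>0\}$ and $\{\phi<0\}$ are connected in $\HB$. Otherwise $\{\phi\neq0\}$ has three components $D_1,D_2,D_3$. Some nontrivial combination $\psi$ of $\phi\mathbf1_{D_1}$ and $\phi\mathbf1_{D_2}$ satisfies $\int u^{q-1}\psi\de x=0$, and $Q_u(\psi)=0$. By~\eqref{eq:null}, $\psi\in\cK_u$. But $\psi$ vanishes on $D_3$, which contradicts analyticity.

Let $\omega\in\R^d$ be a unit vector. If $\phi$ is odd under reflection in $\omega^\perp$, the claim shows that it has one sign on $\{x\cdot\omega>0\}$, and therefore no zero there. So the odd elements of $\cK_u$ form the line spanned by $\partial_\omega u$. In particular $\partial_\omega u<0$ for $x\cdot\omega>0$, up to the boundary, and $u$ is strictly decreasing in $|x|$.

If an element of $\cK_u$ is orthogonal to all $\partial_{x_i}u$ in $L^2(u^{q-2}\de x)$, all its odd parts vanish, and it is radial in $x$. It remains to show that the radial elements form a line. We prove that the functional $\phi\mapsto\int u^{q-2}\phi\de x$ is well defined and injective on them.

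For $0<\theta<1/2$ put $\xi=\min\{u^{-\theta},L\}$. From $Q_u(\phi,\xi^2\phi)=0$ and~\eqref{eq:hardy4},
\begin{equation*}
 Q_u(\xi\phi)=\int_\HH\phi^2D\ba(\nabla u)\nabla\xi\cdot\nabla\xi\,y^\alpha\de X\leq4\theta^2\cB_u(\xi\phi).
\end{equation*}
Together with~\eqref{eq:tail} for a large $R$, this bounds $\cB_u(\xi\phi)$ independently of $L$. Hence $\int u^{q-2-2\theta}\phi^2\de x<\infty$. Since $u^{q-1}\simeq\jp x^{-d-\vartheta}$, also $\int u^{q-2+2\theta}\de x<\infty$ for $\theta$ near $1/2$. Thus $u^{q-2}\phi\in L^1(\R^d)$.

Suppose now that $\phi\neq0$ is radial and $\int u^{q-2}\phi\de x=0$. Then $\int u^{q-2}(u-s)\phi\de x=0$ for every constant $s$. If the trace of $\phi$ changed sign only once, at a radius $\rho_0$, the integrand would have one sign for $s=u(\rho_0,0)$. Hence, after replacing $\phi$ by $-\phi$ if necessary, there are $0<\rho_1<\rho_2<\rho_3$ at which the trace has the signs $+,-,+$.

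In the $(\rho,y)$ quadrant, join $(\rho_1,0)$ to $(\rho_3,0)$ by a simple arc in $\{\phi>0\}$ that meets the boundary only at its endpoints. This arc separates $(\rho_2,0)$ from infinity. The connected set $\{\phi<0\}$ is therefore bounded, and $\phi\geq0$ on $\{u\leq t\}$ for some $t\in(0,\max u)$.

Choose a smooth, concave, nondecreasing $\Gamma$ with $\Gamma(s)=s$ near $0$ and $\Gamma$ constant on $[t,\infty)$. Both $\Gamma(u)$ and $\Gamma'(u)\phi$ belong to $\cH_u$. Using~\eqref{eq:Bu} for $\Gamma'(u)\phi$, and then $\int u^{q-2}\phi\de x=0$, we find
\begin{align*}
 0=Q_u(\Gamma(u),\phi)={}&(p-1)\int_\HH|\Gamma''(u)|\,|\nabla u|^p\phi\,y^\alpha\de X+(p-1)\int u^{q-1}\Gamma'(u)\phi\de x\\
 &+(q-1)\int u^{q-2}\big(\Gamma(t)-\Gamma(u)\big)\phi\de x.
\end{align*}
All three integrands are supported in $\{u\leq t\}$, so they are nonnegative. Thus $\phi$ vanishes on the nonempty open set where $\Gamma''(u)<0$. This contradicts analyticity.
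\end{proof}

Since
\begin{equation}\label{eq:entropy}
 \int u_\lambda^q\log u_\lambda\de x=\int u^q\log u\de x+\beta J(u)\log\lambda,
\end{equation}
each ground state has exactly one dilate for which this integral is zero. We call such a ground state \emph{normalized}, and we denote the set of normalized ground states by $\mathcal G_p$.

\begin{lemma}\label{lem:compact}
The family $\bigcup_{p\in I}\mathcal G_p$ is uniformly admissible. If $p_j\to p$, every uniform limit of elements of $\mathcal G_{p_j}$ lies in $\mathcal G_p$. If $u_j,\tilde u_j\in\mathcal G_{p_j}$ have the same limit, then $u_j=\tilde u_j$ for large $j$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal G_p$. By~\eqref{eq:dominate}, $u\log u$ and $u\log^2u$ lie in $\cH_u$, and
\begin{equation*}
 \cB_u(u\log u)=(p-1)E(u)+\cB_u(u,u\log^2u).
\end{equation*}
Since $E(u)=J(u)$, relations~\eqref{eq:Bu} and~\eqref{eq:index} give
\begin{equation}\label{eq:variance}
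 (q-p)\int u^q\log^2u\de x\leq(p-1)J(u).
\end{equation}
The range $2\rho<r<3\rho$ in~\eqref{eq:wolff} gives $u(\rho,0)^{p-1}\geq c\rho^{p-n+d}u(\rho,0)^{q-1}$, that is, $u(\rho,0)\leq C\rho^{-\beta}$. Hence $|\{u(\cdot,0)>s\}|\leq Cs^{-q}$, and the set $\{|\log u|\leq L\}$ contributes at most $C(1+L)$ to $J(u)$. By~\eqref{eq:variance}, its complement contributes at most $CL^{-2}J(u)$. Therefore $J(u)\leq C$, while $J(u)\geq c$ by~\eqref{eq:sharp}.

If $\rho^\beta u(\rho,0)>\varepsilon_0$, then $u\simeq\rho^{-\beta}$ for $\rho/2<|x|<\rho$, and~\eqref{eq:variance} bounds $|\log\rho|$. Lemma~\ref{lem:criterion} now gives uniform admissibility. The equation, the normalization and~\eqref{eq:index} pass to the limit.

Suppose that $u_j\neq\tilde u_j$ both converge to $u$. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:nondeg}, their normalized differences converge along a subsequence to a nonzero multiple of $Z$. Subtracting the two normalizations and using~\eqref{eq:strong}, we get $\int u^{q-1}(q\log u+1)Z\de x=0$. But by~\eqref{eq:entropy} this integral equals $\beta J(u)>0$.
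\end{proof}

To continue a ground state we show that it is a local minimizer. As in Brezis and Nirenberg~\cite{BN}, we minimize under a constraint, so that the competitors solve an equation to which our estimates apply.

\begin{lemma}\label{lem:persist}
If $u\in\mathcal G_{p_0}$ and $p_j\to p_0$ in $I$, then for large $j$ there are $u_j\in\mathcal G_{p_j}$ with $u_j\to u$ uniformly.
\end{lemma}

\begin{proof}
Put $h=u(\cdot,0)^{q_0-1}$ and $J_0=\int hu\de x$. For $p$ near $p_0$ and small $\varepsilon>0$, consider
\begin{equation}\label{eq:constrained}
 m(p,\varepsilon)=\inf\Big\{E(w):w\in\cD,\ J(w)\geq J_0,\ \int hw\de x\geq(1-\varepsilon)J_0\Big\},
\end{equation}
where $E$, $J$ and $\cD$ correspond to $p$. By~\eqref{eq:upper}, multiples of $u$ are competitors. They give $m(p_0,\varepsilon)\leq J_0$, and $m(p,\varepsilon)\leq J_0+o(1)$ as $p\to p_0$.

Let $w$ be a weak limit of a symmetric minimizing sequence, and write $J(w)=\theta J_0$. The second constraint and H\"older's inequality give $\theta\geq1-o(1)$ as $(p,\varepsilon)\to(p_0,0)$. If $\theta<1$, then $\theta^{-1/q}w$ is a competitor, and~\eqref{eq:split} gives
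\begin{equation*}
 (1-\theta^{p/q})\,m(p,\varepsilon)\geq S\big((1-\theta)J_0\big)^{p/q}.
\end{equation*}
This is impossible for $\theta$ close to $1$. So $w$ is a minimizer. After a dilation it is \emph{centered}, meaning that it is symmetric and that $\int hw_\lambda\de x$ is maximal at $\lambda=1$.

Every centered minimizer has flux $\mu w^{q-1}+\tau h$, with multipliers $\mu,\tau\geq0$ that vanish when the corresponding constraint is strict. Thus
\begin{equation}\label{eq:mult}
 E(w)=\mu J_0+\tau(1-\varepsilon)J_0,
\end{equation}
and $\mu+\tau\simeq1$. These minimizers are uniformly admissible for $(p,\varepsilon)$ near $(p_0,0)$. This is clear if $\mu=0$. If $\mu>0$, then $J(w)=J_0$, and the second constraint is nearly an equality in H\"older's inequality. So $\int w^q\de x$ is as small as we wish outside a large fixed annulus, and~\eqref{eq:annulus} and Lemma~\ref{lem:criterion} apply.

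We claim that, for $p=p_0$ and small $\varepsilon$, the only centered minimizer is $u$. Suppose instead that $w_j\neq u$ are centered minimizers with $\varepsilon_j\to0$. If $\mu_j=0$, then $w_j=(1-\varepsilon_j)u$, which violates the first constraint. Hence $J(w_j)=J_0$, and $\mu_j\leq1$ by~\eqref{eq:mult}. By equality in H\"older's inequality, any limit of $w_j$ has the same trace as $u$. It solves the same equation in $\HH$, so $w_j\to u$.

Let $\cB_j=\cB_{w_j,u}$ and $\phi_j=(w_j-u)/\cB_j(w_j-u)^{1/2}$. With $V_j$ as in Lemma~\ref{lem:linear}, there are constants $c_j$ such that
\begin{equation*}
 \cB_j(\phi_j,\psi)=\mu_j\int V_j\phi_j\psi\de x+c_j\int h\psi\de x.
\end{equation*}
One fixed test function shows that $c_j$ is bounded. Let $\phi$ be a limit given by Lemma~\ref{lem:linear}. From $J(w_j)=J(u)$ we get $\int h\phi\de x=0$. The choice $\psi=\phi_j$ then gives
\begin{equation*}
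 \cB_u(\phi)\leq1\leq(q-1)\int u^{q-2}\phi^2\de x.
\end{equation*}
By~\eqref{eq:null} and Proposition~\ref{prop:nondeg}, $\phi$ is a nonzero multiple of $Z$. However, $\int h(w_j)_\lambda\de x=\int u_{1/\lambda}^{q-1}w_j\de x$ is stationary at $\lambda=1$, so $\int u^{q-2}Zw_j\de x=0$. Also $\int u^{q-1}Z\de x=0$. Hence $\int u^{q-2}Z\phi\de x=0$, a contradiction.

Fix $\varepsilon$ as in the claim, so that $m(p_0,\varepsilon)=J_0$. Let $w_j$ now be centered minimizers for $(p_j,\varepsilon)$. Any limit is a centered competitor with energy at most $J_0$, so $w_j\to u$. The second constraint is then strict for large $j$. Thus $\tau_j=0$, $\mu_j\to1$, and $w_j$ locally minimizes $E/J^{p_j/q_j}$. It follows that $\mu_j^{1/(q_j-p_j)}w_j$ is a ground state. By~\eqref{eq:entropy}, it is normalized by a dilation with factor tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
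By Lemmas~\ref{lem:compact} and~\ref{lem:persist}, the number of elements of $\mathcal G_p$ is finite and locally constant on $I$. For $p=2$, the Green representation~\cite{CS} shows that the trace of a ground state is a bounded positive solution of
\begin{equation*}
 u(x)=c_{d,\vartheta}\int|x-x'|^{\vartheta-d}u(x')^{\frac{d+\vartheta}{d-\vartheta}}\de x',\qquad0<\vartheta<d.
\end{equation*}
By the theorem of Chen, Li and Ou~\cite{CLO} and Li~\cite{Li}, every such solution is a translate of a dilate of one multiple of $(1+|x|^2)^{-(d-\vartheta)/2}$. Hence $\mathcal G_2$ has at most one element, and so does every $\mathcal G_p$. By Lemma~\ref{lem:cc} and symmetrization, $\mathcal G_p$ contains an extremal $U$. Parts (ii) and (iii) follow from~\eqref{eq:cusp}, Lemma~\ref{lem:gradient} and Proposition~\ref{prop:nondeg}.

To prove (i), let $w\geq0$ be a nonzero extremal, multiplied by a constant so that it solves~\eqref{eq:EL}. Its rearrangement $w^*$ is a ground state, hence a dilate of $U$. Thus $w$ is bounded. By~\eqref{eq:wolff} and~\eqref{eq:holder}, it is positive and its trace is uniformly continuous. The trace therefore attains its maximum at some $x_0$.

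Let $H\subset\R^d$ be an open half-space containing $x_0$, and let $\bar w$ be the reflection of $w$ in $\partial H$. The polarization of $w$ is an extremal with the same value of $J$. So $w_1=\max\{w,\bar w\}$ and $w_2=\min\{w,\bar w\}$ both solve~\eqref{eq:EL} over $H$. By~\eqref{eq:cusp}, near each point of $H\times\{0\}$ the difference $w_1-w_2\geq0$ solves a linear equation with weight comparable to $y^\sigma$ and nonnegative flux. By the weak Harnack inequality, its zero set in $H\times\{0\}$ is open. Hence the trace of $w-\bar w$ either vanishes identically in $H$ or has no zero there. In both cases it is nonnegative in $H$, because $x_0\in H$.

Since $H$ is arbitrary, the trace of $w$ is radially nonincreasing about $x_0$. Then $w$ and $w^*(x-x_0,y)$ have the same flux, so they coincide. For a real-valued extremal $w$, this applies to $|w|$. As $|w|$ is locally bounded below in the connected set $\HH$, the Sobolev function $w$ has constant sign.

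We prove (iv) by the compactness argument of~\cite{BE,FZ}. Let $p\geq2$, and suppose that the inequality fails along a sequence $w_j$, with $J(w_j)=J(U)$. Then $E(w_j)\to E(U)$. By Lemma~\ref{lem:cc} and (i), we may assume that $\psi_j=w_j-U\to0$ in $\cD$. Choose $\chi_0,\dots,\chi_d\in C_c^\infty(\HH)$ dual to the basis of $\cK_U$. By the implicit function theorem, small translations and dilations of $w_j$ achieve $\int_\HH\chi_i\psi_j=0$ for all $i$. Put
\begin{equation*}
 R_s(\xi,\eta)=|\xi+\eta|^s-|\xi|^s-s|\xi|^{s-2}\xi\cdot\eta,\qquad t_j^2=\int_\HH R_p(\nabla U,\nabla\psi_j)y^\alpha\de X.
\end{equation*}
Since $p\geq2$, we have $\cD\subset\cH_U$ and $t_j^2\geq c\big(\cB_U(\psi_j)+E(\psi_j)\big)$. The normalization gives $q\int U^{q-1}\psi_j\de x=-\int R_q(U,\psi_j)\de x$. Our assumption and the equation therefore yield
\begin{equation}\label{eq:deficit}
 o(t_j^2)=E(w_j)-E(U)=t_j^2-\frac pq\int R_q(U,\psi_j)\de x.
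\end{equation}
Along a subsequence, $\psi_j/t_j\to\phi$ weakly in $\cH_U$, and strongly in $L^2(U^{q-2}\de x)$ by Lemma~\ref{lem:linear}. For each $\delta>0$,
\begin{equation*}
 \Big|R_q(U,\psi_j)-\frac{q(q-1)}2U^{q-2}\psi_j^2\Big|\leq\delta U^{q-2}\psi_j^2+C_\delta|\psi_j|^q,\qquad J(\psi_j)\leq Ct_j^{2q/p}=o(t_j^2).
\end{equation*}
Hence $\int U^{q-1}\phi\de x=0$, and~\eqref{eq:deficit} gives $\frac p2(q-1)\int U^{q-2}\phi^2\de x=1$.

On the set $\{|\nabla\psi_j|\leq\delta|\nabla U|\}$ we have $R_p\geq(\frac p2-C\delta)D\ba(\nabla U)\nabla\psi_j\cdot\nabla\psi_j$. The indicator of this set tends to one almost everywhere along a subsequence. Weak lower semicontinuity gives $\frac p2\cB_U(\phi)\leq1$. By~\eqref{eq:null}, $\phi$ is a nonzero element of $\cK_U$. This contradicts $\int_\HH\chi_i\phi=0$.

For optimality, take $0\neq\zeta\in C_c^\infty(\R^{d+1})$ and $w=U+\varepsilon\zeta((X-e)/\varepsilon)$. For small $\varepsilon$ the trace is unchanged, and the deficit is at most $C\varepsilon^{d+1}$. Any $v\in\cM$ with $E(w-v)\leq E(w-U)$ tends to $U$ in $C^1$ near $e$ as $\varepsilon\to0$. Hence $\inf_{\cM}E(w-v)\simeq\varepsilon^{d+1}$.
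\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Take $\alpha=k-1$, and let $\Sigma_1=\Sigma\cap\mathbb S^{k-1}$. For $F\in\dot W^{1,p}(\Omega)$ and almost every $\omega\in\Sigma_1$, the function $F^\omega(x,y)=F(x,y\omega)$ belongs to $\cD$ and has trace $F(\cdot,0)$. Let $w$ minimize $E$ among functions with this trace, and put $\bar F(x,z)=w(x,|z|)$. Then
\begin{equation*}
 \|\nabla F\|_{L^p(\Omega)}^p\geq\int_{\Sigma_1}E(F^\omega)\de\omega\geq|\Sigma_1|E(w)=\|\nabla\bar F\|^p_{L^p(\Omega)}.
\end{equation*}
Thus $S_\Omega=|\Sigma_1|S$, and $\bar F$ minimizes the energy in $\Omega$ for its trace. Its first variation in the direction $F-\bar F$ vanishes. Since $p>2$, we have $R_p(\xi,\eta)\geq c|\eta|^p$, and therefore
\begin{equation*}
 \|\nabla F\|_{L^p(\Omega)}^p-S_\Omega\|F(\cdot,0)\|_{L^q}^p\geq|\Sigma_1|\big(E(w)-SJ(w)^{p/q}\big)+c\|\nabla(F-\bar F)\|_{L^p(\Omega)}^p.
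\end{equation*}
Theorem~\ref{thm:weighted}(i) now gives~\eqref{eq:family}. Part (iv) and the triangle inequality give~\eqref{eq:stab-codim}. The functions $w(x,|z|)$, with $w$ as at the end of the preceding proof, show that the power is optimal.
\end{proof}

\end{document}
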